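# Sharp limits on the joint statistics of power and efficiency in collisional Brownian engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuations allow a Brownian engine to outperform its mean power-efficiency trade-off in individual runs. For collisional engines, the probability of such events has been calculated for position-independent forces, where the work is Gaussian. Here we optimize this probability over all potentials and load protocols. For work-to-work converters, we derive a finite-time bound that depends on the engine only through the strength of its input and its friction. The exponent is optimal, and for a constant input the bound is attained up to a factor that stays bounded in time. For heat engines, we obtain in closed form the optimal decay rate of the probability of exceeding the Curzon-Ahlborn curve. Linear engines reach both limits, so nonlinear forces cannot improve the exponent. We also give the exact condition under which high power favors high efficiency in the Gaussian engine.

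## I. Introduction

An engine made of a few Brownian degrees of freedom delivers a different amount of work in every run [1]. Its efficiency is therefore a random variable, whose distribution has been studied theoretically [2,3] and measured [4]. Collisional engines, in which a particle meets one reservoir and one drive at a time, are a convenient setting for these questions because they can be solved for arbitrary time-dependent drivings [5,6].

Recently, Forão, Filho and Paraguassú [7] obtained the joint distribution of power and efficiency of a collisional work-to-work converter. Evaluating it for constant drivings, they found that runs with unusually high power are also more likely to be efficient. They suggested that the power-efficiency trade-off can be overcome in a probabilistic sense. Their calculation relies on Gaussian work statistics, and they left position-dependent forces and thermal machines for future work. It has thus remained open how often the trade-off can be overcome, and whether a suitable nonlinear engine could do so much more often than a linear one.

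The bounds known to us do not settle this. Trade-off relations [8–11] concern mean values. The tail bound from the Jarzynski equality [12,13] restricts apparent violations of the second law, whereas the events of interest here have positive entropy production. The dissipation bound on current fluctuations [14] limits probabilities from below. Thermodynamic concentration inequalities [15–17] limit them from above, but involve kinetic properties of the particular system. For example, the recent result of Bebon and Godec [17] requires the spectral gap and dissipation rate of a time-homogeneous overdamped process.

In this work, we bound the joint probability of high power and high efficiency for every potential and load, and construct engines that reach the bounds. The main results are Eq. (7) for converters and Eq. (13) for heat engines. The method combines the fluctuation theorem [1,18] with the noises that drive a trajectory and its time reverse. Splitting a current into forward and backward martingales goes back to Lyons and Zheng [19], and comparison with a perturbed dynamics underlies the fluctuation-response inequality [20]. To our knowledge, the resulting joint bounds and their optimality are new.

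The paper is structured as follows. Section II presents the model and Section III recalls the mean trade-offs. The bounds are derived in Section IV and shown to be sharp in Section V. Section VI treats conditional probabilities, and Section VII concludes.

## II. Thermodynamics of collisional engines with position-dependent forces

We consider $d$ Brownian degrees of freedom, in units $m=k_B=1$. Each cycle of period $\tau$ has two strokes. During stroke $i$ the friction is $\gamma_i$ and the temperature is $T_i$, and

$$\dot x=v,\qquad \dot v=-\gamma_i v-\nabla U(x)+F(x,s)+G(x,s)+\xi(s). \tag{1}$$

The components of $\xi$ are independent white noises of intensity $2\gamma_iT_i$. The potential $U$ describes traps and interactions, $F$ is the input force, and $G$ is the load. Any modulation of the potential is included in $G$.

Positions lie on a torus or in $\mathbb R^d$, with $\int e^{-\beta U}dx<\infty$ for all $\beta>0$. The forces are piecewise smooth in time, smooth in $x$, and such that trajectories do not explode under the protocol or its reverse. They are otherwise arbitrary. The engine of Ref. [7] has $d=1$ and $U=0$, with $F=X_1g_1(s)$ in the first stroke only and $G=X_2g_2(s)$ in the second only.

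Over a time $t=n\tau$, the input and output works are

$$W_{\rm in}=\int_0^t F\cdot v\,ds,\qquad W=-\int_0^t G\cdot v\,ds .$$

The heat absorbed from reservoir $i$ is $Q_i=\int_i v\circ(\xi-\gamma_iv)\,ds$, where the Stratonovich integral runs over the strokes of type $i$. With $H=v^2/2+U$, the first law reads $\Delta H=W_{\rm in}-W+Q_1+Q_2$.

Let $\mathcal P$ be the law of the trajectories, started from a density $p_0$. Now run the reversed protocol from a positive density $g$ that is even in $v$, reverse the resulting trajectories, and call their law $\tilde{\mathcal P}$. The detailed fluctuation theorem [1,18] states that

$$\frac{d\mathcal P}{d\tilde{\mathcal P}}=\frac{p_0(x_0,v_0)}{g(x_t,v_t)}\;e^{-Q_1/T_1-Q_2/T_2}. \tag{2}$$

Unless stated otherwise, the engine starts from equilibrium with the second reservoir, $p_0\propto e^{-H/T_2}$.

We study two kinds of engine. A converter has $T_1=T_2$, and we then measure energies in units of this temperature. A heat engine has $T_1>T_2$ and $F=0$. For targets $w>0$ and $0<\eta\le1$, the event of interest is

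$$E=\{W\ge w,\ W\ge\eta W_{\rm in}\}\quad\text{or}\quad E=\{W\ge w,\ W\ge\eta Q_1\}, \tag{3}$$

respectively. It contains every run with power at least $w/t$ and stochastic efficiency at least $\eta$. Long-time statements are made at fixed $w/t$ and $\eta$.

## III. Overview of the mean trade-offs

For a converter, we measure the strength of the input by

$$\Theta=\int_0^t \frac{\sup_x|F(x,s)|^2}{\gamma(s)}\,ds , \tag{4}$$

which we assume finite and positive. In a periodic state, the entropic bound on currents of Ref. [9] gives $\langle W_{\rm in}\rangle^2\le\Theta\langle W_{\rm in}-W\rangle$. In terms of $\bar\eta=\langle W\rangle/\langle W_{\rm in}\rangle$, this is

$$\langle W\rangle\le\Theta\,\bar\eta(1-\bar\eta). \tag{5}$$

The maximum is $\Theta/4$, at $\bar\eta=1/2$.

For a heat engine, let $t_i$ be the total time spent in strokes of type $i$. Define $\Gamma_i=\gamma_it_id$, $\Gamma=\Gamma_1+\Gamma_2$ and $K=\Gamma_1\Gamma_2/\Gamma$. The Curzon-Ahlborn curve [21] is

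$$w=\eta\,\bar q(\eta),\qquad \bar q(\eta)=K(T_1-T_*),\qquad T_*=\frac{T_2}{1-\eta}. \tag{6}$$

It reaches $W_{\max}=K(\sqrt{T_1}-\sqrt{T_2})^2$ at $\eta_{\rm CA}=1-\sqrt{T_2/T_1}$ and decreases to zero at $\eta_{\rm C}=1-T_2/T_1$. Weakly damped oscillators realize it on average [10,11], and Ref. [11] also gives their work and heat statistics. These two curves serve only as references for the targets.

## IV. Probability bounds for power and efficiency

### A. Work-to-work converters

Let $\phi$ be the standard normal density, $\bar\Phi$ its upper tail, and $R(a)=\bar\Phi(a)/\phi(a)=\int_0^\infty e^{-au-u^2/2}du$. Our first result is that **every converter satisfies, at every finite time,**

$$\mathcal P(E)\le\bar\Phi(z)+\phi(z)\,[R(z_1)+R(z_2)], \tag{7}$$

where

$$z=\frac{w/\eta-(1-\eta)\Theta}{\sqrt{2\Theta}},\qquad z_1=\frac{w/\eta}{\sqrt{2\Theta}},\qquad z_2=\frac{\eta\Theta-w/\eta}{\sqrt{2\Theta}}.$$

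The right side does not depend on $U$, $G$ or $d$. Moreover, $z>0$ exactly when the target lies beyond the curve (5).

To derive it, we use Eq. (1) to regard the noise as a function of the trajectory, $\xi=\dot v+\gamma v+\nabla U-F-G$. Time reversal changes the sign of the friction term only. The noise that drives the reversed trajectory is therefore $\tilde\xi=\xi-2\gamma v$. We define

$$N=\int_0^t\frac{F\cdot\xi}{\gamma}\,ds,\qquad M=-\int_0^t\frac{F\cdot\tilde\xi}{\gamma}\,ds,\qquad\text{so that}\quad N+M=2W_{\rm in}. \tag{8}$$

Suppose first that $F$ does not depend on $x$. Then $N$ under $\mathcal P$, and $M$ under $\tilde{\mathcal P}$, are centered Gaussians of variance $2\Theta$, however nonlinear $U$ and $G$ may be. Appendix A reduces position-dependent inputs to this case. With $g=p_0$, Eq. (2) becomes $d\mathcal P=e^{W_{\rm in}-W}d\tilde{\mathcal P}$.

On the event $E$,

$$W_{\rm in}-W\le h(W_{\rm in}),\qquad h(j)=\min\{j-w,\,(1-\eta)j\},$$

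and $h$ is nondecreasing. We split $E$ according to whether $N$ exceeds a level $b$. If $N<b$, then $W_{\rm in}<(b+M)/2$. Evaluating this part under $\tilde{\mathcal P}$ gives

$$\mathcal P(E)\le\bar\Phi\!\left(\frac{b}{\sqrt{2\Theta}}\right)+\left\langle e^{h((b+M)/2)}\right\rangle_{\tilde{\mathcal P}} . \tag{9}$$

We choose $b=z\sqrt{2\Theta}$ and write $M=\sqrt{2\Theta}\,(m+u)$, with $m=[w/\eta+(1-\eta)\Theta]/\sqrt{2\Theta}$. The kink of $h$ is then at $u=0$, where $h-m^2/2=-z^2/2$. The slope of $h$ is $1-\eta$ to the right of the kink and $1$ to its left, so

$$e^{h}\,\phi(m+u)=\phi(z)\,e^{-u^2/2}\times\begin{cases}e^{-z_1u},&u>0,\\ e^{-z_2|u|},&u<0.\end{cases}$$

Integration over $u$ proves Eq. (7).

A simpler form follows. With $\eta_*=\max\{\eta,\sqrt{w/\Theta}\}$ and $[a]_+=\max\{a,0\}$,

$$\mathcal P(E)\le\tfrac32\,e^{-I_{\rm W}},\qquad I_{\rm W}=\frac{[\,w/\eta_*-(1-\eta_*)\Theta\,]_+^2}{4\Theta}. \tag{10}$$

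Only $I_{\rm W}>0$ needs proof. If $\eta_*=\eta$, then $z,z_1,z_2\ge0$ and each term of Eq. (7) is at most $e^{-z^2/2}/2$. If $\eta_*>\eta$, we drop the efficiency constraint and use Eq. (9) with $h(j)=j-w$ and $b=2\sqrt{w\Theta}-\Theta$. The first term is at most $e^{-I_{\rm W}}/2$, and the second equals $e^{b/2-w+\Theta/4}=e^{-I_{\rm W}}$.

The exponent is insensitive to the initial state. For an initial density $rp_0$, Hölder's inequality bounds the probability by

$$\langle r^k\rangle_{p_0}^{1/k}\,\mathcal P(E)^{1-1/k},\qquad k>1 .$$

The decay rate is thus unchanged whenever $r$ has all moments. In particular, the periodic state of Ref. [7] is a Maxwellian with some mean $\bar v_0$, for which $\langle r^k\rangle^{1/k}=e^{(k-1)\bar v_0^2/2}$. Optimizing over $k$ gives

$$\mathcal P_{\rm periodic}(E)\le\tfrac32\exp\!\left(-\big[\sqrt{I_{\rm W}}-|\bar v_0|/\sqrt2\,\big]_+^2\right). \tag{11}$$

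### B. Heat engines

We take a target beyond the efficient branch of the Curzon-Ahlborn curve,

$$\eta_{\rm CA}<\eta\le\eta_{\rm C},\qquad \eta\,\bar q(\eta)<w\le W_{\max}, \tag{12}$$

and set $q=w/\eta$ and $S=\sqrt{\Gamma_1\Gamma_2T_1T_*}$. Our second result is that **every heat engine satisfies, after any number of cycles,**

$$\mathcal P(E)\le\mathcal Z\,e^{-I_{\rm Q}},\qquad I_{\rm Q}=\Gamma\,\sinh^2\!\left[\frac12\left(\operatorname{arsinh}\frac qS-\operatorname{arsinh}\frac{\bar q}{S}\right)\right]. \tag{13}$$

The prefactor, given in Eq. (18), depends neither on the load nor on the number of cycles at fixed target power. The exponent is proportional to $t$ and is also independent of $U$.

The derivation again compares the forward and reversed processes, now with modified frictions. The target heats are $q_1=q$ and $q_2=-(1-\eta)q$. For a parameter $c\in(-1,1)$, define

$$y_i=\frac{q_i}{\Gamma_iT_i},\quad \rho_i=\sqrt{1-2cy_i+y_i^2},\quad A_i=\frac{1-y_i}{\rho_i},\quad B_i=\frac{1+y_i}{\rho_i},\quad\theta=\frac{1+c}{2}. \tag{14}$$

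These satisfy $\theta A_i^2+(1-\theta)B_i^2=1$.

Replace the friction $\gamma_i$ by $A_i\gamma_i$, keeping the noise unchanged. In Itô form, $dQ_i=\gamma_i(T_id-v^2)\,ds+v\cdot\xi\,ds$. The Girsanov weight of this replacement is therefore $e^{Y}$, with

$$Y=\sum_i\left[\frac{1-A_i}{2}\left(\frac{Q_i}{T_i}-\Gamma_i\right)+\frac{(1-A_i^2)\gamma_i}{4T_i}\int_iv^2ds\right]. \tag{15}$$

For the reversed process with frictions $B_i\gamma_i$, the weight $e^{\tilde Y}$ follows from $A_i\to B_i$ and $Q_i\to-Q_i$. Each weight has mean at most one, for any starting point of its own process. Hence, for any probability density $f$, Hölder's inequality gives

$$\int\left(e^{Y}\frac{f(x_0,v_0)}{p_0(x_0,v_0)}\,d\mathcal P\right)^{\theta}\left(e^{\tilde Y}d\tilde{\mathcal P}\right)^{1-\theta}\le1 .$$

The integrals of $v^2$ cancel by the identity below Eq. (14). Eliminating $\tilde{\mathcal P}$ with Eq. (2), we obtain

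$$\left\langle e^{\lambda_1Q_1+\lambda_2Q_2}\,\frac{f(x_0,v_0)^\theta\,g(x_t,v_t)^{1-\theta}}{p_0(x_0,v_0)}\right\rangle\le e^{\Lambda}, \tag{16}$$

where

$$\lambda_i=\frac1{2T_i}\left(1+\frac{y_i-c}{\rho_i}\right),\qquad\Lambda=\frac12\sum_i\Gamma_i\left(1-\frac{1-cy_i}{\rho_i}\right).$$

We now choose $f\propto(p_0e^{\lambda_2H})^{1/\theta}$ and $g\propto e^{-\lambda_2H/(1-\theta)}$. The first law turns Eq. (16) into

$$\left\langle e^{\lambda_2W-(\lambda_2-\lambda_1)Q_1}\right\rangle\le\mathcal Z\,e^{\Lambda}, \tag{17}$$

$$\mathcal Z=\big\|p_0e^{\lambda_2H}\big\|_{1/\theta}\,\big\|e^{-\lambda_2H}\big\|_{1/(1-\theta)}. \tag{18}$$

Here $\|\cdot\|_k$ is the $L^k$ norm on phase space. Since $|y_i-c|<\rho_i$, we have $0<\lambda_2<1/T_2$, and $\mathcal Z$ is finite.

Finally, we fix $c$ by requiring

$$\rho_1T_1=\rho_2T_*\equiv\vartheta,\qquad\text{which implies}\quad\sum_i\frac{\Gamma_iy_i}{\rho_i}=0. \tag{19}$$

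Appendix B shows that such a $c$ exists and that $(1-\eta)\lambda_2<\lambda_1<\lambda_2$. On the event $E$, these inequalities give

$$\lambda_2W-(\lambda_2-\lambda_1)Q_1\ \ge\ \frac W\eta\,[\lambda_1-(1-\eta)\lambda_2]\ \ge\ \lambda_1q_1+\lambda_2q_2 .$$

Markov's inequality applied to Eq. (17) then yields $\mathcal P(E)\le\mathcal Ze^{-J}$, with

$$J=\sum_i\lambda_iq_i-\Lambda=\frac12\sum_i\Gamma_i(\rho_i+y_i-1). \tag{20}$$

Appendix B also shows that $J=I_{\rm Q}$, which completes the proof.

## V. Optimization beyond the mean trade-off

We now show that neither exponent can be increased. We use the standard inequality

$$D(\mathcal P'\|\mathcal P)\ge\mathcal P'(E)\ln\frac1{\mathcal P(E)}-\ln2, \tag{21}$$

where $\mathcal P'$ is any auxiliary law and $D$ is the relative entropy. If $\mathcal P'(E)\to1$ at long times, the decay rate of $\mathcal P(E)$ is at most the rate of $D$.

Below, $\mathcal P'$ is always a stable linear process with periodic coefficients, so works and heats obey the law of large numbers. Aiming its mean values slightly beyond $w$ and $\eta$ ensures $\mathcal P'(E)\to1$, and changes $D/t$ by an arbitrarily small amount.

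### A. Converter optimization

We begin with a constant input and uniform friction, where a direct calculation is possible. Take $U=0$ and the tightly coupled load $G=-\eta_*F$, so that $W=\eta_*W_{\rm in}$ in every run. The input work is Gaussian with mean $(1-\eta_*)\Theta'$ and variance $2\Theta'$, where

$$\Theta'=\Theta-|F|^2(1-e^{-\gamma t})/\gamma^2 .$$

Therefore

$$\mathcal P(E)=\bar\Phi(z'),\qquad z'=\frac{w/\eta_*-(1-\eta_*)\Theta'}{\sqrt{2\Theta'}} . \tag{22}$$

For $\eta(1-\eta)\Theta<w<\eta^2\Theta$, the quantities $z$, $z_1$ and $z_2$ all grow as $\sqrt t$, while $z'^2-z^2$ stays bounded. Using $R(a)\sim1/a$ in Eqs. (7) and (22), we find constants $k_\pm>0$ such that, at long times,

$$k_-\,t^{-1/2}e^{-I_{\rm W}}\le\sup_{U,G}\mathcal P(E)\le k_+\,t^{-1/2}e^{-I_{\rm W}}. \tag{23}$$

No engine with this input beats tight coupling by more than a bounded factor.

Next, let $F(s)$ be any periodic, position-independent input, and suppose $I_{\rm W}>0$. Put $\kappa=w/(\eta_*\Theta)$, and let $V(s)$ be a continuous, piecewise smooth periodic function approximating $\kappa F/\gamma$ in mean square. We take

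$$U=0,\qquad G=\dot V-\eta_*F, \tag{24}$$

and define $\mathcal P'$ by adding the force $\gamma V-(1-\eta_*)F$ to Eq. (1).

Under $\mathcal P'$, the mean velocity relaxes to $V$. Since $V\cdot\dot V$ integrates to zero over a cycle, $W_{\rm in}/t$ and $W/t$ approach $w/(\eta_*t)$ and $w/t$ as the approximation improves. The relative entropy is

$$D=\int_0^t\frac{|\gamma V-(1-\eta_*)F|^2}{4\gamma}\,ds\ \longrightarrow\ \frac{\Theta}{4}(\kappa-1+\eta_*)^2=I_{\rm W}.$$

Thus $I_{\rm W}$ is the optimal exponent for every such input.

The construction can also be made strictly sequential, as in Ref. [7]. Take $F=X_1e^{\nu s}$ in the first stroke and $F=0$ in the second, with $\nu=\gamma_1\eta_*/\kappa$ and with $X_1$ fixed by $\Theta$. In the first stroke, choose $V=\kappa F/\gamma_1$ exactly, so that the load (24) vanishes there. In the second stroke, the load consists of two short pulses that bring $V$ to zero and then restore its initial value. For given $\Theta$, the optimum over all engines is therefore approached within the original collisional class.

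### B. Heat-engine optimization

We use the Curzon-Ahlborn oscillator cycle of Refs. [10,11], tuned to the rare event instead of the mean. Let $\omega(s)$ be the frequency of an isotropic harmonic trap, with $U=\omega(0)^2x^2/2$ and the modulation included in $G$. During stroke $i$, set

$$\dot\omega/\omega=-\gamma_iy_i/\rho_i . \tag{25}$$

Multiply $\omega$ by $1-\eta$ on passing to the cold stroke, and divide it by $1-\eta$ on returning. Each change is spread over a short time $\epsilon$. By Eq. (19), the protocol is periodic.

Let $\mathcal P'$ be the process with frictions $A_i\gamma_i$. Appendix C shows that it is stable at high frequency. It also shows that $\langle v^2\rangle'/d\to\rho_iT_i$ in stroke $i$, when first the frequency scale tends to infinity and then $\epsilon\to0$. In this limit,

$$\langle Q_i\rangle'=\Gamma_iT_i(1-A_i\rho_i)=q_i ,$$

so the target is the typical outcome. The relative entropy is

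$$D=\sum_i\frac{\Gamma_i\rho_i(1-A_i)^2}{4}=\sum_i\Gamma_i\left[\frac{\rho_i+y_i-1}{2}-\frac{(1-c)\,y_i}{2\rho_i}\right]=I_{\rm Q},$$

where the last step uses Eqs. (19) and (20). Hence $I_{\rm Q}$ is the optimal exponent throughout the range (12).

### C. How far fluctuations reach

Reference [7] found that a Gaussian engine exceeds its maximum mean power with probability at most 50%. Equation (7) gives a joint counterpart for arbitrary statistics. For a target on the curve (5) with $1/2<\eta<1$, we have $z=0$, and $R(a)<1/a$ gives

$$\mathcal P(E)\le\frac12+\frac{\eta}{(1-\eta)(2\eta-1)\sqrt{\pi\Theta}} . \tag{26}$$

The value $1/2$ is reached at long times by Eq. (22).

At the largest possible mean power, $w=\Theta/4$, and for $\eta>1/2$, Eq. (10) gives

$$I_{\rm W}=\frac{\Theta\,(2\eta-1)^4}{64\,\eta^2}. \tag{27}$$

The cost is quartic in the excess efficiency. With a constant input, an excess of order $t^{-1/4}$ at full power is available with finite probability, and any asymptotically larger excess has vanishing probability. The exponent (13) is likewise quartic in $\eta-\eta_{\rm CA}$ at $w=W_{\max}$.

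As an example, the engine of Ref. [7] with $\tau=0.1$ has $\Theta=t/2$, maximum mean power $0.0625$ and maximum mean efficiency $0.944$. Inserting these values in Eq. (10) gives $I_{\rm W}\approx7.3\times10^{-4}\,t$. This is the slowest decay that any redesign of the potential and load can achieve for the probability of exceeding both values.

## VI. Conditional probability of efficiency at high power

For every converter, Eq. (10) implies

$$\mathcal P(W\ge\eta W_{\rm in}\mid W\ge w)\;\mathcal P(W\ge w)\le\tfrac32\,e^{-I_{\rm W}}. \tag{28}$$

The tightly coupled engine has conditional probability one and saturates the exponent. Beyond the mean trade-off, a large conditional probability therefore requires an exponentially rare condition. Conversely, if the condition holds in at least half of the runs, the conditional probability is at most $3e^{-I_{\rm W}}$.

For the Gaussian engine of Ref. [7] with uniform friction, we can also decide exactly when high power helps. The velocity is its mean plus a stationary Ornstein-Uhlenbeck process. The covariance matrix of $(W_{\rm in},W)$ is thus

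$$C_{ab}=\int_0^t\!\!\int_0^tK_a(s)K_b(s')\,e^{-\gamma|s-s'|}\,ds\,ds',\qquad K_1=F,\quad K_2=-G. \tag{29}$$

The kernel is the symmetrized response function of the velocity. For many cycles, $C_{ab}/t$ therefore tends to $\pm X_aX_b(L_{ab}+L_{ba})$, where $L_{ab}$ are the Onsager coefficients of Ref. [7] and the minus sign applies for $a\ne b$. The covariance used there corresponds to this limit, once the force amplitudes are restored. For few cycles, Eq. (29) should be used.

Gaussian conditioning gives

$$\mathcal P(W\ge\eta W_{\rm in}\mid W=w)=\bar\Phi\!\left(\frac{\langle W_{\rm in}\rangle+\frac{C_{12}}{C_{22}}(w-\langle W\rangle)-\frac w\eta}{\sqrt{C_{11}-C_{12}^2/C_{22}}}\right).$$

This increases with $w$ if and only if

$$\eta\,C_{12}<C_{22}. \tag{30}$$

The same condition decides whether a higher window of power gives a larger conditional probability than a lower one.

For constant drivings and equal strokes, $C_{22}=(X_2/X_1)^2C_{11}$. The Cauchy-Schwarz inequality then shows that Eq. (30) holds whenever $\eta\le|X_2/X_1|$. This covers the maximum-efficiency operating points of Ref. [7], and proves the enhancement there for this one-sided event.

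At the maximum-power load $X_2=-L_{21}X_1/(2L_{22})$, however, the many-cycle limit gives $C_{22}/C_{12}\to L_{21}/(L_{12}+L_{21})$, which equals $1/2$ for these drivings. At that load, higher power makes efficiencies above any threshold $\eta>1/2$ less likely.

## VII. Conclusion

We have determined how often a collisional Brownian engine can overcome the power-efficiency trade-off, allowing for arbitrary potentials, interactions and load protocols. For converters, the answer is controlled by the single number $\Theta$. For heat engines, it is controlled by the two temperatures and the integrated frictions. In both cases, the bound holds at finite time and linear engines approach its exponent. This extends the analysis of Ref. [7] to the two settings left open there, and identifies when the conditional enhancement found in that work occurs.

Some questions remain. We have determined the optimal probability up to a bounded factor for constant inputs, and only to exponential accuracy otherwise. The heat-engine bound covers the range (12) and initial states for which $\mathcal Z$ is finite. Feedback control, which modifies Eq. (2), is not included.

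## Appendix A: Position-dependent inputs

Along a trajectory, $F(x_s,s)$ has finite variation, so the integrals in Eq. (8) do not depend on the stochastic convention. Let

$$\Theta_x=\int_0^t\frac{|F(x_s,s)|^2}{\gamma}\,ds\le\Theta .$$

Then $N$ is the final value of a $\mathcal P$-martingale with quadratic variation $2\Theta_x$. The same holds for $M$ under $\tilde{\mathcal P}$, in reversed time.

Given the trajectory, draw a centered Gaussian $\chi$ of variance $2(\Theta-\Theta_x)$, in the same way under both laws. This leaves $d\mathcal P/d\tilde{\mathcal P}$ unchanged. The exponential martingale identity gives

$$\langle e^{ik(N+\chi)}\rangle=e^{-k^2\Theta}\langle e^{ikN+k^2\Theta_x}\rangle=e^{-k^2\Theta},$$

and likewise for $M-\chi$ under $\tilde{\mathcal P}$. The variables $N+\chi$ and $M-\chi$ are thus exactly Gaussian with variance $2\Theta$, and their sum is still $2W_{\rm in}$. They can replace $N$ and $M$ in Section IV A.

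## Appendix B: The heat-engine exponent

### 1. Existence of $c$

Equation (19) reads

$$\vartheta^2=T_1^2-\frac{2cqT_1}{\Gamma_1}+\frac{q^2}{\Gamma_1^2}=T_*^2+\frac{2cqT_*}{\Gamma_2}+\frac{q^2}{\Gamma_2^2}. \tag{B1}$$

By Eq. (12), there is an $\eta_+\in[\eta_{\rm CA},\eta)$ with $w=\eta_+\bar q(\eta_+)$. Hence $\bar q(\eta)<q<\bar q(\eta_+)<KT_1$. Also, $T_*\le T_1$.

At $c=1$, we have $0<T_1-q/\Gamma_1<T_*+q/\Gamma_2$, because $q>\bar q$. At $c=-1$, we have $T_1+q/\Gamma_1>|T_*-q/\Gamma_2|$. The two expressions in Eq. (B1) therefore cross at some $c\in(-1,1)$. The inequalities are strict, so a root also exists for the slightly displaced targets of Section V.

### 2. Closed form

Eliminating $c$ from Eq. (B1) gives

$$\vartheta^2\left(\frac{\Gamma_1}{T_1}+\frac{\Gamma_2}{T_*}\right)=(\Gamma_1T_1+\Gamma_2T_*)\left(1+\frac{q^2}{S^2}\right).$$

In addition,

$$(\Gamma_1T_1+\Gamma_2T_*)\left(\frac{\Gamma_1}{T_1}+\frac{\Gamma_2}{T_*}\right)=\Gamma^2\left(1+\frac{\bar q^2}{S^2}\right).$$

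Writing $q=S\sinh a$ and $\bar q=S\sinh\bar a$, we obtain

$$\sum_i\Gamma_i\rho_i=\Gamma\cosh a\cosh\bar a,\qquad\sum_i\Gamma_iy_i=-\Gamma\sinh a\sinh\bar a .$$

Thus $J=\frac\Gamma2[\cosh(a-\bar a)-1]=I_{\rm Q}>0$.

### 3. Ordering of the $\lambda_i$

Keep $c$ fixed and regard the last expression in Eq. (20) as a function $J(q_1,q_2)$. It is convex, because $\rho_i=\sqrt{(y_i-c)^2+1-c^2}$. Its gradient at the target is $(\lambda_1,\lambda_2)$.

Consider a point of the curve (6), with $q_1'=\bar q(\eta')$ and $q_2'=-(1-\eta')q_1'$. There $y_i'<1$ and $\sum_i\Gamma_iy_i'/(1-y_i')=0$. Concavity of the square root gives

$$\rho_i'=\sqrt{(1-y_i')^2+2(1-c)y_i'}\le1-y_i'+\frac{(1-c)\,y_i'}{1-y_i'},$$

so $J(q_1',q_2')\le0$. By convexity,

$$\sum_i\lambda_i(q_i-q_i')\ge J(q_1,q_2)-J(q_1',q_2')>0 .$$

For $\eta'=\eta$, the left side is $(q-\bar q)[\lambda_1-(1-\eta)\lambda_2]$. For $\eta'=\eta_+$, it is $(\lambda_2-\lambda_1)(w/\eta_+-w/\eta)$. Both required inequalities follow.

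## Appendix C: High-frequency limit

For one coordinate under $\mathcal P'$, define

$$e=\tfrac12\langle v^2+\omega^2x^2\rangle',\qquad\zeta=\tfrac12\langle v^2-\omega^2x^2\rangle'+i\omega\langle xv\rangle' .$$

With $\alpha=\dot\omega/\omega$, the exact moment equations are

$$\dot e=(\alpha-A\gamma)e-(\alpha+A\gamma)\operatorname{Re}\zeta+\gamma T,$$

$$\dot\zeta=(2i\omega+\alpha-A\gamma)\zeta-(\alpha+A\gamma)e+\gamma T .$$

Scale $\omega$ by a large factor $\Omega$, at fixed $\alpha(s)$. After the rapid phase of $\zeta$ is removed, one integration by parts shows that the coupling terms and the source of $\zeta$ contribute $O(1/\Omega)$ per cycle.

Since $\oint\alpha\,ds=0$, the remaining homogeneous evolution multiplies both $e$ and $|\zeta|$ by $\exp(-\oint A\gamma\,ds)$ per cycle. This factor is less than one, because Eq. (19) gives $\sum_i\Gamma_iA_i=\sum_i\Gamma_i/\rho_i>0$. The process is therefore stable for large $\Omega$.

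In its periodic state, $\zeta=O(1/\Omega)$, and $\langle v^2\rangle'$ tends to the periodic solution of

$$\dot e=(\alpha-A\gamma)e+\gamma T .$$

With Eq. (25), the constant $e=\rho_iT_i$ solves this equation in stroke $i$. At each switch, $e/\omega$ is conserved up to $O(\epsilon)$. This connects the two constants, because $\rho_2T_2=(1-\eta)\rho_1T_1$.
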